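\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\CH}{\mathcal{CH}^+}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\bu}{\mathbf u}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal decay at the Cauchy horizon of Kerr]{Optimal decay and regularity of scalar waves at the Cauchy horizon of the Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

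\begin{abstract}
On every rotating subextremal Kerr spacetime, scalar waves with compactly supported data in $H^s\times H^{s-1}$, $s>3/2$, are shown to decay like $t^{-3}$ uniformly up to the Cauchy horizon, and to have half a derivative and $\ell<7/2$ logarithmic derivatives transversal to it. None of the three exponents can be improved. The proof rests on a formula for a wave inside a subextremal Kerr--Newman black hole in terms of its trace on the event horizon. The formula gives a necessary and sufficient condition for boundedness at the Cauchy horizon. It also shows that crossing the interior costs no decay without rotation, and in general exactly one power of $t$ with rotation.
\end{abstract}

\maketitle

\section{Introduction}

We find the optimal decay and regularity of linear scalar waves at the Cauchy horizon of a black hole, for initial data of minimal Sobolev regularity. This sharpens results of Hintz \cite{H17} and of Ma and Zhang \cite{MZ}. We work on Kerr--Newman spacetimes with mass $M$, specific angular momentum $a$ and charge $Q$, where $0<a^2+Q^2<M^2$. The cases $Q=0$ and $a=0$ are the Kerr and Reissner--Nordstr\"om spacetimes. The black hole interior lies between the \emph{event horizon} $\cH^+$ at $r=r_2$ and the \emph{Cauchy horizon} $\CH$ at $r=r_1$, where
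\[
 r_1=M-\sqrt{M^2-a^2-Q^2},\qquad r_2=M+\sqrt{M^2-a^2-Q^2},\qquad R_j:=r_j^2+a^2 .
\]
Decay is measured by two functions $t_0\le v$, defined in \eqref{EqTimes}. For $r\ge M$ they agree and are an ingoing Eddington--Finkelstein time. For $r\le M$, the function $t_0$ is an outgoing time, regular at $\CH$, and $v-t_0$ grows like a multiple of $|\log(r-r_1)|$. The angular coordinates $\omega\in\Sph$ rotate with $\CH$.

Cauchy data are posed on $H_I=\{t_*=0,\ r\ge r_0\}$, where $r_1<r_0<r_2$. Here $t_*$ is a time function, regular across $\cH^+$, which differs from the Boyer--Lindquist time by a compactly supported function of $r$. As in \cite{H17}, the space $H^{1/2+\ell\log}(I)$ consists of the restrictions to an interval $I$ of the functions $f$ with $\la\xi\ra^{1/2}\la\log\la\xi\ra\ra^\ell\hat f\in L^2(\R)$. We allow $f$ to take values in a Hilbert space, and we fix $I=(r_1,r')$ with $r_1<r'\le M$.

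Our main result is the following.

\begin{thm}\label{ThmMain}
Let $g$ be a Kerr metric with $0<|a|<M$, and let $s>3/2$. Let $u$ solve $\Box_gu=0$ with compactly supported data in $H^s\times H^{s-1}$. Then, for large $t_0$ and $t$:
\begin{enumerate}
\item The wave $u$ extends continuously to $\CH$, and
\begin{equation}\label{EqMainDecay}
 |u|\le Ct_0^{-3}
\end{equation}
uniformly in $r_1<r\le r_2$. There are $c\in\C$ and $\delta>0$ such that, in $r\le M$,
\begin{equation}\label{EqMainAsy}
\begin{split}
 u|_{\CH}&=\frac{R_1-R_2}{2R_1}\,c\,t_0^{-3}+O(t_0^{-3-\delta}),\\
 u-u|_{\CH}&=\frac{R_1+R_2}{2R_1}\,c\,v^{-3}+O(v^{-3-\delta}).
\end{split}
\end{equation}
\item For $0\le\ell<7/2$,
\begin{equation}\label{EqMainReg}
 \|u\|_{H^{1/2+\ell\log}(I;\,L^2([t,t+1]_{t_0}\times\Sph))}\le C\bigl(t^{-3}+t^{\ell-7/2}\bigr).
\end{equation}
If $c\ne0$, the reverse inequality holds with a positive constant, and the norm is infinite for $\ell=7/2$.
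\item If the data are smooth, then $u$ is a smooth function of $(t_0,\omega)$ with values in $H^{1/2+\ell\log}(I)$ for $0\le\ell<7/2$. Each of its derivatives in $(t_0,\omega)$ has norm $O(t_0^{-3}+t_0^{\ell-7/2})$.
\end{enumerate}
For smooth data, all statements also hold on Reissner--Nordstr\"om spacetimes with $0<|Q|<M$.
\end{thm}

The number $c$ is the constant in Price's law. It is a nonzero continuous linear functional of the data \cite{H22}, so the exponents $3$ and $7/2$ are sharp for generic data. The condition $s>3/2$ is necessary even for local boundedness: one can prescribe unbounded $H^{3/2}$ data near any point of the interior and solve backwards to $H_I$.

In \cite[Theorem~1.1]{H17}, the data are smooth, Kerr black holes rotate slowly, the decay rate is $t_0^{-2+\eps}$, and $\ell=1/2+\eps'$. For \emph{smooth} data, part (1) is due to Ma and Zhang \cite{MZ}. In that case the threshold $7/2$ could also be extracted from their asymptotics for the transversal derivative, using Lemma~\ref{LemLog} below.

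The second main result concerns arbitrary decay rates. Write $h$ for the trace of $u$ on $\cH^+$, as a function of $v$ and of angles $\omega$ which again rotate with the angular velocity of $\CH$. Let $Y_n=(n-1,n+1)\times\Sph$, and let $T$, $\Phi$ be the stationary and axial Killing fields. In \S\ref{SecLoc} we construct an operator $A$ on $\Sph$, depending only on $g$, such that for all $k\in\R$
\begin{equation}\label{EqA}
 A=0\quad\text{if }a=0,\qquad \|Af\|_{H^k}\asymp\bigl\||\Phi|^{1/2}f\bigr\|_{H^k}\quad\text{if }a\neq0 .
\end{equation}

\begin{thm}\label{ThmRates}
Let $g$ be a Kerr--Newman metric with $0<a^2+Q^2<M^2$, and let $s>3/2$, $\alpha\ge0$. Let $u$ be a smooth solution of $\Box_gu=0$ in $\{r_1<r\le r_2,\ t_0\ge-1\}$ with
\begin{equation}\label{EqHyp}
 \|h\|_{H^s(Y_n)}=O(n^{-\alpha}).
\end{equation}
Then, for large $t_0$ and uniformly in $r_1<r\le r_2$,
\begin{equation}\label{EqFormula}
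 u=A\int_{t_0}^vh(v',\omega)\,dv'+O(t_0^{-\alpha}).
\end{equation}
Thus $u$ is bounded there if and only if $A\int_0^vh\,dv'$ is bounded. For $\alpha>0$, it extends continuously to $\CH$ if and only if $A\int_0^vh\,dv'$ converges uniformly as $v\to\infty$. Moreover:
\begin{enumerate}
\item If $a=0$, or if $h$ is axisymmetric, then $u=O(t_0^{-\alpha})$.
\item If $a\ne0$ and $\alpha>1$, then $u=O(t_0^{1-\alpha})$.
\item If $a\neq0$, $\alpha>0$ and $\|Th\|_{H^s(Y_n)}=O(n^{-\alpha-1})$, then $u=O(t_0^{-\alpha})$.
\item For $\alpha>0$, each of these rates is attained on $\CH$ by a solution which satisfies the respective hypotheses for all $s$. If $a\ne0$ and $\alpha\le1$, there is a solution satisfying \eqref{EqHyp} for all $s$ which is unbounded near every point of $\CH$ with large $t_0$.
\item If \eqref{EqHyp} holds for all $s$ and $0\le\ell<\alpha-1/2$, then $u$ is smooth in $(t_0,\omega)$ with values in $H^{1/2+\ell\log}(I)$, with norm $O(t_0^{\ell+1/2-\alpha})$.
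\end{enumerate}
\end{thm}

The corresponding statement \cite[Theorem~2.1 and Remark~2.2]{H17} assumes that four derivatives of $u$ are $O(t^{-\alpha})$, $\alpha>3/2$, in a part of the exterior region, and it loses $3/2+\eps$ powers of $t$. With an assumption like the one in (3), it needs five derivatives and loses $1+\eps$ powers. Hintz expected the loss to be removable. For hypotheses on $\cH^+$, Theorem~\ref{ThmRates} settles this: the loss can be removed in cases (1) and (3), and otherwise exactly one power is lost.

The scope of the two theorems differs because Theorem~\ref{ThmMain} uses results on the exterior region. For rough data we need a theorem of Stucker \cite{St}, which is stated for Kerr metrics. When $aQ\neq0$ we prove only Theorem~\ref{ThmRates}, in which decay along $\cH^+$ is a hypothesis.

\subsection{Sketch of the proof}

\emph{Step 1.} (See \S\ref{SsPulses}.) We cut $h$ into pieces supported in intervals of bounded length. By stationarity it suffices to study the wave generated by one piece, placed at $v=0$.

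\medskip
\emph{Step 2.} (See \S\S\ref{SsODE} and \ref{SsLocalize}.) Separation of variables and finite speed of propagation show that this wave is exponentially close to a function of $\omega$ in the region $t_0\le0\le v$, and exponentially small elsewhere. That function comes from the frequency at which the wave rotates with $\CH$, and it defines $A$. This step loses a fixed number of derivatives.

\medskip
\emph{Step 3.} (See \S\ref{SsLossless}.) A second bound needs only $s>3/2$ derivatives, but grows like $|\log(r-r_1)|$. By Step~2, a wave of frequency $\mu$ has stopped changing once $|\log(r-r_1)|\gg\log\mu$, so the growth costs only a factor $\log\mu$. Summing the pieces gives Theorem~\ref{ThmRates}.

\medskip
\emph{Step 4.} (See \S\S\ref{SsTails}--\ref{SsMainPf} and Appendix~\ref{AppRough}.) For rough data on Kerr, we split $h$ into a smooth part obeying Price's law and a part decaying rapidly in $H^{s-\eps}$. The asymptotics of the first part are found by comparison with an explicit solution.

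\subsection{Motivation and previous work}

The behavior of scalar waves at $\CH$ is the linear model for strong cosmic censorship. For the nonlinear problem, see \cite{DL,Gu,LS26}. Boundedness and continuity of linear waves were proved by Franzen \cite{F16,F20} and Hintz \cite{H17}. Failure of $H^1_{\rm loc}$ regularity was proved by Luk and Oh \cite{LO} and by Luk and Sbierski \cite{LS}. The precise asymptotics of Ma and Zhang \cite{MZ} build on the sharp form of Price's law, due to Angelopoulos, Aretakis and Gajic \cite{AAG1,AAG2,AAG3} and to Hintz \cite{H22}.

The role of the frequency of the Cauchy horizon is known from scattering theory. Kehle and Shlapentokh-Rothman \cite{KSR} discovered that the scattering coefficients of the Reissner--Nordstr\"om interior have no pole there, because the static solutions are Legendre polynomials. This is our reason for $A=0$; see also \cite{LOSR}. Kehle \cite{K} used the pole which is present with rotation to prove blow-up on Kerr--AdS spacetimes. The criterion in Theorem~\ref{ThmRates} is an analogue, without symmetry, of the oscillation condition which Kehle and Van de Moortel \cite{KV} found for charged scalar fields in spherical symmetry. The appendix follows a familiar principle from the theory of resonances: a resonance-free strip gives exponential decay at high frequencies, and interpolation makes the loss of derivatives small. For high-frequency decay on Kerr, see Dyatlov \cite{D}.

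\section{Setup and proof of the main theorem}

Let $(t,r,\theta,\phi)$ be Boyer--Lindquist coordinates, with $T=\pa_t$ and $\Phi=\pa_\phi$. In the interior, put
\[
 b=r_2-r_1,\qquad D=(r-r_1)(r_2-r),\qquad x=\frac1b\log\frac{r_2-r}{r-r_1}.
\]
Then $\pa_x=-D\pa_r$ and $D=b^2/(4\cosh^2(bx/2))\asymp e^{-b|x|}$. The horizons $\cH^+$ and $\CH$ are at $x=-\infty$ and $x=+\infty$, and $x=0$ is $r=M$. Up to sign, $D(r^2+a^2\cos^2\theta)\Box_g$ equals
\begin{equation}\label{EqP}
\begin{gathered}
 P=\pa_x^2-K^2-D\cC,\\
 K=(r^2+a^2)T+a\Phi,\qquad \cC=\Delta_{\Sph}+2aT\Phi+a^2\sin^2\theta\,T^2 .
\end{gathered}
\end{equation}
The operators $T$, $\Phi$ and the Carter operator $\cC$ commute with $P$. Let $K_j=R_jT+a\Phi$ and $L_\pm=\pa_x\pm K_1$. Then
\begin{equation}\label{EqB}
 P=\pa_x^2-K_j^2-DB_j,\qquad B_j=\cC+D^{-1}(K^2-K_j^2).
\end{equation}
The second order operator $B_1$ has bounded coefficients for $x\ge0$, and $B_2$ for $x\le0$.

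From now on we use the coordinates $(t,x,\omega)$, where $\omega=(\theta,\phi-at/R_1)$. In these coordinates $K_1=R_1\pa_t$. Each level set of $x$ is a copy of $Y=\R_t\times\Sph_\omega$. The letter $Z$ denotes a product of $k\geq0$ vector fields, each of which is $\pa_t$ or a rotation field in $\omega$. Define
\begin{equation}\label{EqTimes}
 v=t+R_1x,\ \ t_0=t-R_1x\quad(x\ge0),\qquad\quad v=t_0=t+R_2x\quad(x\le0).
\end{equation}
The coordinates $(t_0,r,\omega)$ are regular at $\CH$. In the coordinates $(t_0,v,\omega)$ on $x\geq0$ we have $L_+=2R_1\pa_v$ and $L_-=-2R_1\pa_{t_0}$. Thus $L_+$ is the $x$-derivative at fixed $(t_0,\omega)$.

The flow $e^{xK_2}$ acts on $Y$ by isometries. A function $u$ is smooth up to $\cH^+$ exactly when $e^{-xK_2}u(x)$ is smooth in $r$ up to $r_2$. Its trace is
\[
 h=\lim_{x\to-\infty}e^{-xK_2}u(x),
\]
and we denote the first variable of $h$ by $v$.

By \eqref{EqP}, the covectors $dt\pm((r^2+a^2)^2+a^2D)^{1/2}dx$ are causal. The square root equals $R_1+O(D)$ for $x\ge0$ and $R_2+O(D)$ for $x\le0$. Hence there is a constant $C_0$ such that, whenever the primed point lies in the causal past of the unprimed one,
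\begin{equation}\label{EqSpeed}
 v'\le v+C_0,\qquad t_0\le t_0'+2R_2\max(-x',0)+C_0 .
\end{equation}

Let $\cU=\{r_1<r\le r_2,\ t_0\ge-1\}$ and $\cU_0=\cU\cap\{x\le0,\ v\le1\}$. The quantitative form of Theorem~\ref{ThmRates} is as follows.

\begin{thm}\label{ThmQuant}
Let $g$ be as in Theorem~\ref{ThmRates}, and let $s>3/2$. There are $\gamma,t_1>0$ with the following property. For a smooth solution of $\Box_gu=0$ in $\cU$, put
\[
 \cE_k(t)=e^{-\gamma t}\|u\|_{H^k(\cU_0)}+\sum_{n\ge0}e^{-\gamma|t-n|}\|h\|_{H^k(Y_n)} .
\]
Then the following hold in $t_0\ge t_1$, with constants independent of $u$.
\begin{enumerate}
\item We have
\[
 \Bigl|u-A\int_{t_0}^vh\,dv'\Bigr|\lesssim\cE_s(t_0)+\cE_s(v).
\]
If $\|h\|_{H^s(Y_n)}\to0$, the difference on the left extends continuously to $\CH$.
\item For $x\ge0$ and $t\ge t_1$,
\[
 \|L_+u(x)\|_{L^2([t,t+1]_{t_0}\times\Sph)}\lesssim\la x\ra\,\cE_s(t+2R_1x).
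\]
If $\sum_n\|h\|_{H^s(Y_n)}<\infty$, then $u$ extends continuously to $\CH$, and $|u-u|_{\CH}|\lesssim\int_v^\infty\cE_s(v')\,dv'$ for $x\ge0$.
\item We have $|Zu|\lesssim\cE_{k+7}(v)$ for $x\le0$, and $|ZL_+u|\lesssim\cE_{k+7}(v)$ for $x\ge0$.
\end{enumerate}
\end{thm}

\subsection{Decomposition into pulses}\label{SsPulses}

A \emph{pulse} is a pair $p=(h,F)$, where $h$ is a smooth function on $Y$, and $F$ is a function on the interior which is smooth up to $\cH^+$ and supported in $x\le0$. Both are required to be supported in $|v|\le1$. Set
\[
 \|p\|_s=\|h\|_{H^s(Y)}+\|F\|_{L^2(dr;H^{s-1}(Y))}.
\]
In \S\ref{SecLoc} we construct a solution $u_p$ of $Pu_p=DF$ with trace $h$, depending linearly on $p$, and prove the following.

\begin{prop}\label{PropPulse}
Let $s>3/2$. There is $\gamma>0$ such that the following holds. The wave $u_p$ vanishes for $v<-C_0-2$ and extends continuously to $\CH$. There is a function $u_{p,\infty}(\omega)$, equal to $A\int_\R h\,dv$ if $F=0$, such that
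\begin{equation}\label{EqPulse1}
 \bigl|u_p-u_{p,\infty}1_{\{t_0\le0\le v\}}\bigr|\lesssim\bigl(e^{-\gamma|t_0|}+e^{-\gamma|v|}\bigr)\|p\|_s .
\end{equation}
For $x\ge0$ and $t\in\R$,
\begin{align}
 \bigl|u_p-u_p|_{\CH}\bigr|&\lesssim e^{-\gamma\max(v,0)}\|p\|_s,\label{EqPulse2}\\
 \|L_+u_p(x)\|_{L^2([t,t+1]_{t_0}\times\Sph)}&\lesssim\la x\ra e^{-\gamma|t+2R_1x|}\|p\|_s .\label{EqPulse3}
\end{align}
Finally, $|Zu_p|$ for $x\le0$ and $|ZL_+u_p|$ for $x\ge0$ are $\lesssim e^{-\gamma|v|}\|p\|_{k+7}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{ThmQuant}]
Choose $\zeta\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\zeta(v-n)=1$, and let $\chi(v)=\sum_{n\ge0}\zeta(v-n)$. Let $\chi_1(x)$ be smooth, equal to $1$ for $x\le-1$ and supported in $x<0$. Put
\[
 h_n=\zeta(v-n)h,\qquad F=\chi_1D^{-1}[P,\chi(v)]u .
\]
Since $D^{-1}P$ is a smooth multiple of $\Box_g$, the pair $(0,F)$ is a pulse with $\|(0,F)\|_k\lesssim\|u\|_{H^k(\cU_0)}$ for $k\geq1$. Translation in $t$ is an isometry, so Proposition~\ref{PropPulse} applies to $(h_n,0)$ with $t_0-n$ and $v-n$ in place of $t_0$ and $v$. The sum
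\begin{equation}\label{EqSum}
 \tilde u=u_{(0,F)}+\sum_{n\ge0}u_{(h_n,0)}
\end{equation}
is locally finite. By Lemma~\ref{LemRep} below, it equals $\chi(v)u$ in $x\le-1$. Both $u$ and $\tilde u$ solve the homogeneous equation in $t_0\ge0$. By \eqref{EqSpeed}, they therefore agree in $t_0\ge t_1:=2R_2+C_0+1$.

By \eqref{EqA} and the embedding $H^{s-1/2}(\Sph)\subset C^0$, every interval $J$ satisfies
\begin{equation}\label{EqAInt}
 \Bigl|A\int_Jh_n\,dv'\Bigr|\lesssim\|h\|_{H^s(Y_n)} .
\end{equation}
Also, $\int_{t_0}^vh_n=1_{\{t_0\le n\le v\}}\int_\R h_n$ unless $t_0$ or $v$ is within distance $1$ of $n$. So \eqref{EqPulse1} gives
\[
 \Bigl|u_{(h_n,0)}-A\int_{t_0}^vh_n\,dv'\Bigr|\lesssim\bigl(e^{-\gamma|t_0-n|}+e^{-\gamma|v-n|}\bigr)\|h\|_{H^s(Y_n)} .
\]
Since $t_0>0$, it also gives $|u_{(0,F)}|\lesssim e^{-\gamma t_0}\|u\|_{H^s(\cU_0)}$. Summing proves the estimate in (1). Each summand is continuous up to $\CH$, and the series converges uniformly if $\|h\|_{H^s(Y_n)}\to0$. This proves (1).

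Parts (2) and (3) follow by summing the other estimates of Proposition~\ref{PropPulse}. For the second half of (2), use $e^{-\gamma\max(v-n,0)}\lesssim\int_v^\infty e^{-\gamma|v'-n|}dv'$.
\end{proof}

We shall also use the following standard fact. There is $t_2$ such that every smooth $h$ which vanishes for $v\le t_2$ is the trace of a smooth solution in $\cU$ which vanishes on $\cU_0$. To obtain it, one solves the transport equations along $\cH^+$ for the Taylor series at $r_2$, sums the series by Borel's lemma, and removes the error by solving a forward problem.

\subsection{Polynomial tails}\label{SsTails}

Let $\bar h(v)$ be the spherical mean of $h$. For $\alpha>0$, $c\in\C$ and $0<\delta<1$, consider the condition
\begin{equation}\label{EqTail}
 \pa_v^j(\bar h-cv^{-\alpha})=O(v^{-\alpha-j-\delta}),\qquad \|h-\bar h\|_{H^k(Y_n)}=O(n^{-\alpha-1-\delta})\qquad\text{for all }j,k .
\end{equation}

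\begin{lemma}\label{LemTail}
Let $u$ be a smooth solution in $\cU$ which satisfies \eqref{EqTail}. Then $Zu=O(t_0^{-\alpha})$. For $x\ge0$ we have $ZL_+u=O(v^{-\alpha-1})$ and
\begin{equation}\label{EqTailL}
 L_+u=-\alpha c(R_1+R_2)v^{-\alpha-1}+O(v^{-\alpha-1-\delta}),
\end{equation}
and \eqref{EqMainAsy} holds with $\alpha$ in place of $3$. The constants depend only on $g$, $c$, those in \eqref{EqTail}, and the $C^\infty$ seminorms of $u$ on $\cU_0$ and of $h$ on compact sets.
\end{lemma}

\begin{proof}
The function $t+R_2x$ is annihilated by $P$. It is smooth up to $\cH^+$ with trace $v$, and $L_+(t+R_2x)=R_1+R_2$. Fix $v_*\geq t_1$, and consider the solution
\[
 u_*=\bar h(v_*)+\bar h'(v_*)(t+R_2x-v_*).
\]
By Taylor's formula, the trace of $u-u_*$ has $H^k(Y_n)$ norm $O(v_*^{-\alpha-1-\delta}\la n-v_*\ra^2)$ if $|n-v_*|\le v_*/2$. For other $n$ the norm is $O(\la n-v_*\ra)$. Hence $u-u_*$ satisfies $\cE_k(v_*)=O(v_*^{-\alpha-1-\delta})$ for every $k$.

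Apply Theorem~\ref{ThmQuant}(3) to $u-u_*$ at points where $v=v_*$. For $x\geq0$, this gives \eqref{EqTailL} and the bound for $ZL_+u$. For $x\le0$, it gives $Zu=O(v^{-\alpha})$ and $u=cv^{-\alpha}+O(v^{-\alpha-\delta})$. The remaining statements follow by integrating $\pa_v=L_+/(2R_1)$ at fixed $(t_0,\omega)$, starting from $v=t_0$ or from $v=\infty$.
\end{proof}

\subsection{Regularity at the Cauchy horizon}

The interval $I$ corresponds to $x>x_0$ for some $x_0\ge0$.

\begin{lemma}\label{LemLog}
For $\ell\ge0$ and a function $f$ on $I$ with values in a Hilbert space,
\[
 \int_{x_0}^\infty\!\!\int_{1/2}^1\la x\ra^{2\ell}\|f(x+y)-f(x)\|^2\,dy\,dx\lesssim\|f\|^2_{H^{1/2+\ell\log}(I)} .
\]
If $f$ is locally absolutely continuous, then also
\[
 \|f\|^2_{H^{1/2+\ell\log}(I)}\lesssim\|f\|_{L^2(I)}^2+\int_{x_0}^\infty\la x\ra^{2\ell}\|\pa_xf\|^2\,dx .
\]
\end{lemma}

\begin{proof}
The square of the norm is equivalent to
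\[
 \|f\|^2_{L^2(I)}+\iint_{I\times I}\frac{\|f(r)-f(\tilde r)\|^2}{|r-\tilde r|^2}\log^{2\ell}\bigl(e+|r-\tilde r|^{-1}\bigr)\,dr\,d\tilde r .
\]
On $\R$ this follows from Plancherel's theorem. On $I$ it follows by reflecting evenly at the endpoints and cutting off.

If $r,\tilde r$ correspond to $x$ and $x+y$ with $y>0$, then $|r-\tilde r|\asymp e^{-bx}\min(1,y)$. The double integral is thus comparable to
\[
 \int_{x_0}^\infty\!\!\int_0^\infty\|f(x+y)-f(x)\|^2\,\frac{e^{-by}}{\min(1,y)^2}\Bigl(\la x\ra+\log_+\frac1y\Bigr)^{2\ell}dy\,dx .
\]
The first inequality follows at once. For the second, insert the bound $\|f(x+y)-f(x)\|^2\le y\int_x^{x+y}\|\pa_xf\|^2$ and integrate in $x$ first.
\end{proof}

We combine this with the elementary estimate, for $t\geq1$,
\begin{equation}\label{EqElem}
 \int_{x_0}^\infty\la x\ra^{2\ell}(t+x)^{-2\beta}dx\asymp t^{2\ell+1-2\beta}\qquad(0\le\ell<\beta-1/2).
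\end{equation}
The integral diverges for $\ell=\beta-1/2$.

\begin{proof}[Proof of Theorem~\ref{ThmRates}]
Hypothesis \eqref{EqHyp} gives $\cE_s(t)=O(t^{-\alpha})$. So Theorem~\ref{ThmQuant}(1) proves \eqref{EqFormula} and the two criteria. Part (1) follows from \eqref{EqA}, and part (2) from \eqref{EqAInt}.

For (3), note that $(a/R_1)\Phi=\pa_v-T$ on $\cH^+$. Therefore
\[
 \frac a{R_1}\Phi\int_{t_0}^vh\,dv'=h(v)-h(t_0)-\int_{t_0}^vTh\,dv' .
\]
The right side is $O(t_0^{-\alpha})$ in $H^{s-1/2}(\Sph)$, by the trace theorem and the hypotheses. By \eqref{EqA}, so is $A\int_{t_0}^vh\,dv'$. This proves (3).

For (4), take first $h=v^{-\alpha}$ for large $v$. Lemma~\ref{LemTail} shows that the rates in (1) and (3) are attained. Next let $a\ne0$, and take $h=v^{-\alpha}S(\omega)$ for large $v$, where $S$ is one of the eigenfunctions which diagonalize $A$ in \S\ref{SsLocalize}, with $m=1$. Then $AS$ is a nonzero multiple of $S$. Being real analytic, $S$ is nonzero on a dense set. Now \eqref{EqFormula} reads
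\[
 u=(AS)(\omega)\int_{t_0}^v(v')^{-\alpha}\,dv'+O(t_0^{-\alpha}),
\]
which proves the rest of (4).

For (5), Theorem~\ref{ThmQuant}(3) gives $ZL_+u=O(v^{-\alpha})$ in $x\ge0$, and then $Zu=O(\la x\ra t_0^{-\alpha})$ by integration from $x=0$. Apply Lemma~\ref{LemLog} and \eqref{EqElem} to $Zu$ at fixed $(t_0,\omega)$, recalling that $|dr|=D\,dx$. Since all derivatives $Zu$ are locally bounded in $H^{1/2+\ell\log}(I)$, the function $u$ is smooth with values in this space.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}\label{SsMainPf}

After a translation in $t$, the set $\cU$ lies in the interior of the future domain of dependence of $H_I$, and $\cU_0$ lies in the future of $\{t_*=1,\ r\geq r_0\}$. Write $\bu$ for the data and $\|\bu\|_s$ for their norm in $H^s\times H^{s-1}$. All data are supported in a fixed compact set. Local well-posedness gives $\|u\|_{H^s(\cU_0)}\lesssim\|\bu\|_s$. We use the following known result.

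\medskip\noindent
\textbf{Price's law.} \emph{On subextremal Kerr and Reissner--Nordstr\"om spacetimes, solutions with smooth compactly supported data satisfy \eqref{EqTail} with $\alpha=3$ and a fixed $\delta>0$. The constants, and $|c|$, are bounded by finitely many seminorms of the data.}
\medskip

For Kerr, see \cite[Theorem~1.2]{H22} and \cite[Theorem~1.1]{AAG3}. For Reissner--Nordstr\"om, see \cite{AAG1,AAG2}. These references give $h-\bar h=O(v^{-5})$, and the bound on the derivatives in \eqref{EqTail} follows by interpolation with the decay of all higher derivatives. The same estimates are the input of \cite{MZ}.

For rough data we need the following refinement, which is proved in Appendix~\ref{AppRough}.

\begin{prop}\label{PropRough}
Let $g$ be a subextremal Kerr metric, and let $3/2<s'<s\le3$. For smooth data with $\|\bu\|_s\le1$ we can write $h=h_P+h_e$ on $v\geq-1$, where:
\begin{enumerate}
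\item $h_P$ is bounded in $C^\infty$ and satisfies \eqref{EqTail} with $\alpha=3$;
\item $\|h_e\|_{H^{s'}(Y_n)}\le C_N\la n\ra^{-N}$ for all $N$.
\end{enumerate}
The number $|c|$ and all constants are bounded independently of $\bu$.
\end{prop}

Consider first smooth data on Kerr. We may assume $s\le3$, and we normalize $\|\bu\|_s\le1$. Let $u_P$ be the solution which vanishes on $\cU_0$ and has trace $\chi(v-t_2-1)h_P$. Lemma~\ref{LemTail} applies to $u_P$ with uniform constants.

The solution $u_e=u-u_P$ satisfies $\cE_{s'}(t)\le C_Nt^{-N}$ for all $N$. By Theorem~\ref{ThmQuant}(1), (2) and \eqref{EqAInt}, it is continuous up to $\CH$ and obeys
\begin{gather*}
 u_e=O(t_0^{-N}),\qquad u_e-u_e|_{\CH}=O(v^{-N}),\\
 \|L_+u_e(x)\|_{L^2([t,t+1]_{t_0}\times\Sph)}=O((t+x)^{-N}),
\end{gather*}
the last two for $x\geq0$. Hence $u$ satisfies \eqref{EqMainDecay} and \eqref{EqMainAsy}. It also satisfies \eqref{EqTailL} with $\alpha=3$, with the error measured in $L^2([t,t+1]_{t_0}\times\Sph)$. Lemma~\ref{LemLog} and \eqref{EqElem} with $\beta=4$ now give \eqref{EqMainReg}.

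All these estimates are linear in the data, with constants controlled by $\|\bu\|_s$. By density they extend to all compactly supported data in $H^s\times H^{s-1}$. The convergence is uniform on $\{t_0\ge t_1\}$, so continuity at $\CH$ is preserved.

Suppose $c\ne0$ and $t$ is large, and let $f(x)$ be $u(x)$ viewed in $L^2([t,t+1]_{t_0}\times\Sph)$. By \eqref{EqTailL}, $\|f(x+y)-f(x)\|\gtrsim|c|(t+x)^{-4}$ for $1/2\le y\le1$. By \eqref{EqMainAsy}, $\|f(x)\|\gtrsim|c|t^{-3}$ for $x_0\le x\le x_0+1$. Lemma~\ref{LemLog} and \eqref{EqElem} give the lower bound in (2), and the divergence at $\ell=7/2$.

Finally, for smooth data on either spacetime, Price's law lets us apply Lemma~\ref{LemTail} directly to $u$. This gives (1), and (2) follows as above. Applying Lemma~\ref{LemLog} to $Zu$ at fixed $(t_0,\omega)$ gives (3). \qed

\section{Estimates for a single pulse}\label{SecLoc}

In this section we prove Proposition~\ref{PropPulse}. We write $x_+=\max(x,0)$.

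\subsection{The radial equation}\label{SsODE}

Take the Fourier transform in Boyer--Lindquist time and expand in spheroidal harmonics. This diagonalizes $T$, $\Phi$ and $\cC$, with eigenvalues $-i\sigma$, $im$ and $-\lambda$, where $\sigma\in\R$ and $m\in\mathbb Z$. For the normalized eigenfunction $S$,
\begin{equation}\label{EqLambda}
 \lambda=\|\pa_\theta S\|^2+\|(m/\sin\theta-a\sigma\sin\theta)S\|^2\ge0 .
\end{equation}
Let $\Lambda^2=1+\sigma^2+\lambda$. The operator $1-T^2-\cC$ is positive and uniformly elliptic on $Y$, so the weights $\Lambda^s$ define the norms of $H^s(Y)$. The equation $Pu=0$ becomes
\begin{equation}\label{EqODE}
 \psi''+W\psi=0,\qquad W=\kappa^2+D\lambda,\qquad \kappa=(r^2+a^2)\sigma-am .
\end{equation}
Put $\kappa_j=R_j\sigma-am$ and
\[
 q=(1+W)^{1/2},\qquad N_\psi=q^{1/2}|\psi|+q^{-1/2}|\psi'| .
\]

\begin{lemma}\label{LemODE}
The following hold uniformly in $(\sigma,m,\lambda)$.
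\begin{enumerate}
\item We have $D^{1/2}\Lambda\lesssim q\lesssim\Lambda$. Also $\la\kappa_1\ra\lesssim q$ for $x\ge0$, and $\la\kappa_2\ra\lesssim q$ for $x\le0$.
\item Every solution of \eqref{EqODE} satisfies $N_\psi(x)\lesssim\la x\ra\la x'\ra N_\psi(x')$ for all $x,x'$.
\item There is a unique solution $\psi_\cH$ such that $\psi_\cH-e^{-i\kappa_2x}$ and its derivative decay exponentially as $x\to-\infty$. It satisfies $N_{\psi_\cH}(x)\lesssim\la x_+\ra\la\kappa_2\ra^{1/2}$.
\item If $\kappa_1=0$, the limit $\psi_\cH'(+\infty)$ exists. It is zero if $am=0$, and its modulus is $\asymp|m|^{1/2}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{EqLambda} we get $|m|\le\lambda^{1/2}+|a\sigma|$, so $|\kappa|\lesssim\Lambda$. The identity
\[
 (r^2+a^2\cos^2\theta)\sigma=\kappa+a\sin\theta\,(m/\sin\theta-a\sigma\sin\theta)
\]
together with \eqref{EqLambda} gives $r_1^2|\sigma|\le|\kappa|+|a|\lambda^{1/2}$. Using also $\pa_x=-D\pa_r$, we obtain
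\begin{equation}\label{EqW}
 W\gtrsim D(\Lambda^2-1),\qquad |W'|+|W''|\lesssim D\Lambda^2,\qquad |W-\kappa_j^2|\lesssim D\Lambda^2 .
\end{equation}
In the last estimate, $j=1$ for $x\ge0$ and $j=2$ for $x\le0$. This proves (1).

Fix a large constant $C_1\ge2D(0)$, and let $X$ be the least $x\ge0$ with $D(x)\Lambda^2\le C_1$. Suppose $X>0$. On $[-X,X]$ we then have $W\gtrsim D\Lambda^2\ge C_1$. Put $\beta=W'/(2W^{3/2})$ and consider the Liouville--Green energy
\[
 E=W^{-1/2}|\psi'|^2+W^{1/2}|\psi|^2+\beta\Re(\psi'\bar\psi).
\]
A direct calculation gives $E'=\beta'\Re(\psi'\bar\psi)$. By \eqref{EqW}, $|\beta|+|\beta'|\lesssim(D\Lambda^2)^{-1/2}$. For large $C_1$ it follows that $E\asymp N_\psi^2$ and $\int_{-X}^X|\beta'|\,dx\lesssim1$. By Gr\"onwall's inequality, the values of $N_\psi$ on $[-X,X]$ are all comparable.

On $x\ge X$, \eqref{EqW} gives $|W-\kappa_1^2|\lesssim e^{-b(x-X)}$ and $q\asymp\la\kappa_1\ra$. Equip $\C^2$ with the norm $\la\kappa_1\ra^{1/2}|z_1|+\la\kappa_1\ra^{-1/2}|z_2|$. The fundamental matrix $U(y)$ of $\psi''+\kappa_1^2\psi=0$ has norm $O(\la y\ra)$. The vector $z(x)=U(X-x)(\psi(x),\psi'(x))$ therefore solves a linear equation whose coefficient has norm $O(\la x-X\ra^2e^{-b(x-X)})$. Hence
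\begin{equation}\label{Eqz}
 |z(x)|\asymp N_\psi(X),\qquad |z(x)-z(\infty)|\lesssim e^{-b(x-X)/2}N_\psi(X),
\end{equation}
and $z(X)\mapsto z(\infty)$ is an isomorphism. Thus $N_\psi(x)$ and $N_\psi(X)$ differ by at most a factor $C\la x-X\ra$. The same argument applies on $x\le-X$ with $\kappa_2$. This proves (2).

To obtain $\psi_\cH$, prescribe $z(-\infty)$ to be the Cauchy data of $e^{-i\kappa_2x}$ at $x=-X$. These have norm $\asymp\la\kappa_2\ra^{1/2}$. The analogue of \eqref{Eqz} shows that $N_{\psi_\cH}\lesssim\la\kappa_2\ra^{1/2}$ on $x\le-X$. Together with the bounds on the other two intervals, this proves (3).

Let $\kappa_1=0$, and write $z(\infty)=(z_1,z_2)$. Then $\psi_\cH'(+\infty)=z_2$, and $|z_1|+|z_2|\lesssim\la\kappa_2\ra^{1/2}$. The Wronskian $\Im(\bar\psi_\cH\psi_\cH')$ is constant and is preserved by $U$, so
\[
 \Im(\bar z_1z_2)=-\kappa_2=-am(R_2-R_1)/R_1 .
\]
If $am\ne0$, this forces $|z_2|\asymp|m|^{1/2}$. If $am=0$, then $\sigma=0$, $\kappa\equiv0$ and $\lambda=l(l+1)$. In this case \eqref{EqODE} is Legendre's equation, and $\psi_\cH$ is the Legendre polynomial $P_l((2r-r_1-r_2)/b)$. Thus $\psi_\cH'=-D\pa_r\psi_\cH\to0$.
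\end{proof}

\subsection{Construction and localization}\label{SsLocalize}

In this subsection we allow pulses to be supported in $|v|\le2$. Let $G(x,x')$ be the operator on $Y$ which solves $PG=0$ with $G=0$ and $\pa_xG=1$ at $x=x'$. By Lemma~\ref{LemODE}(2), on each mode
\begin{equation}\label{EqG}
 N_{G(\cdot,x')}(x)\lesssim\la x\ra\la x'\ra q(x')^{-1/2}.
\end{equation}
So $G\colon H^k\to H^k$ and $\pa_xG\colon H^{k+1}\to H^k$ have norms $O(\la x\ra\la x'\ra)$.

For a pulse $p=(h,F)$, define $\tilde F$ by $D\tilde F=DF-P(\chi_1e^{xK_2}h)$. It is supported in $x\le0$, $|v|\le2$. By \eqref{EqB}, $\|\tilde F\|_{L^2(dr;H^k)}\lesssim\|p\|_{k+2}$. We set
\begin{equation}\label{EqDuhamel}
 u_p=\chi_1e^{xK_2}h+w,\qquad w(x)=\int_{-\infty}^xG(x,x')D(x')\tilde F(x')\,dx' .
\end{equation}

\begin{lemma}\label{LemRep}
In the notation of \eqref{EqSum}, $\tilde u=\chi(v)u$ in $x\le-1$.
\end{lemma}

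\begin{proof}
Let $w=\chi(v)u-e^{xK_2}(\chi h)$. The function $e^{-xK_2}w$ is smooth in $r$ and vanishes at $r_2$. So on bounded ranges of $v$, the functions $w$ and $\pa_xw$ are $O(e^{bx})$, together with all their derivatives along $Y$.

Apply Duhamel's formula from the slice $x'=-X$. By \eqref{EqSpeed}, the value of $w$ at a given point depends only on the range $-1\le v'\le v+C_0$. By Lemma~\ref{LemODE}(2), the Cauchy data on the slice therefore contribute $O(Xe^{-bX})$. Letting $X\to\infty$ gives $w=\int_{-\infty}^xG\,Pw\,dx'$. This is the sum of the integrals \eqref{EqDuhamel} for the terms of \eqref{EqSum}.
\end{proof}

\begin{lemma}\label{LemLocal}
There is $\gamma>0$, depending only on $g$, such that the following holds. The wave $u_p$ vanishes for $v<-C_0-2$, and
\begin{align}
 |Zu_p|&\lesssim e^{-\gamma|v|}\|p\|_{k+7}&&(x\le0),\label{EqLoc1}\\
 |ZL_+u_p|\lesssim e^{-\gamma|v|}\|p\|_{k+7},\quad|ZL_-u_p|&\lesssim e^{-\gamma|t_0|}\|p\|_{k+7}&&(x\ge0).\label{EqLoc2}
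\end{align}
\end{lemma}

\begin{proof}
The vanishing follows from \eqref{EqSpeed}. Again by \eqref{EqSpeed}, a slice $x'\le0$ contributes to $w$ at a given point only if
\[
 |x'|\ge X_0:=\max\bigl((t_0-C_0-2)/(2R_2),\,-x,\,0\bigr).
\]
For $x\le0$ we have $\la x\ra\le\la x'\ra$ in \eqref{EqDuhamel}. Also $\bigl(\int_{|x'|\ge X_0}\la x'\ra^4D\,dx'\bigr)^{1/2}\lesssim e^{-bX_0/4}$. Take $\gamma=\min(b/4,\,b/(8R_2))$. The bounds for $G$, the embedding $H^2(Y)\subset L^\infty$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{EqwBound}
 |Zw|+|Z\pa_xw|\lesssim\la x_+\ra e^{-\gamma\max(t_0,-x,0)}\|p\|_{k+5}.
\end{equation}
This proves \eqref{EqLoc1}, and also \eqref{EqLoc2} at $x=0$.

In $x\ge0$ we have $L_-L_+u_p=L_+L_-u_p=DB_1u_p$, and $Z$ commutes with $L_\pm$. Integrate along $L_-$ from $x=0$. On such a curve $v$ is constant and $t_0=v-2R_1x$. For $v\ge-C_0-2$, \eqref{EqwBound} yields
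\[
 |ZL_+u_p|\lesssim e^{-\gamma v}\Bigl(1+\int_0^\infty\la x\ra e^{-bx+2R_1\gamma x}dx\Bigr)\|p\|_{k+7}\lesssim e^{-\gamma|v|}\|p\|_{k+7}.
\]
Next integrate along $L_+$, on which $t_0$ is constant. For $t_0\ge0$, the bound for $ZL_-u_p$ follows directly from \eqref{EqwBound}. For $t_0\le0$, the integrand vanishes unless $2R_1x\ge|t_0|-C_0-2$, and the factor $D$ gives the required decay.
\end{proof}

Since $L_+=2R_1\pa_v$ and $L_-=-2R_1\pa_{t_0}$, we can integrate \eqref{EqLoc2}. It follows that $u_p$ extends continuously to $\CH$, and that it has a limit $u_{p,\infty}(\omega)$ as $t_0\to-\infty$ and $v\to+\infty$. We also obtain \eqref{EqPulse1}--\eqref{EqPulse3} with $\|p\|_7$ in place of $\|p\|_s$. For \eqref{EqPulse1} in $x\geq0$, integrate from $(t_0,v)=(-\infty,\infty)$ when $t_0\le0\le v$. When $t_0>0$, integrate in $t_0$ up to $x=0$; when $v<0$, integrate in $v$ down to $x=0$.

We now define $A$. Functions of $\omega$ alone are the functions on $Y$ with $\kappa_1=0$. On them, $1-T^2-\cC$ restricts to a positive elliptic operator on $\Sph$ with analytic coefficients, which commutes with $\Phi$. Choose an orthonormal basis of joint eigenfunctions $S$, with parameters $(\sigma,m,\lambda)$, $\sigma=am/R_1$, and set
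\[
 AS=\frac{\psi_\cH'(+\infty)}{2R_1}\,S .
\]
Then \eqref{EqA} is a restatement of Lemma~\ref{LemODE}(4).

Let $F=0$. The function $\int_\R u_p\,dt$ is annihilated by $P$ and by $K_1$. Its behavior as $x\to-\infty$ is given by \eqref{EqDuhamel} and \eqref{EqwBound}, so
\[
 \Bigl\la\int_\R u_p\,dt,S\Bigr\ra=\psi_\cH(x)\Bigl\la\int_\R h\,dv,S\Bigr\ra .
\]
On the other hand, $t_0\le0\le v$ means $|t|\le R_1x$. So the version of \eqref{EqPulse1} just proved gives $\int_\R u_p\,dt=2R_1x\,u_{p,\infty}+O(1)$. Dividing by $x$ and letting $x\to\infty$, we find $u_{p,\infty}=A\int_\R h\,dv$.

\subsection{Removing the loss of derivatives}\label{SsLossless}

\begin{lemma}\label{LemSharp}
For pulses supported in $|v|\le2$ and any $s>3/2$,
\[
 \|u_p(x)\|_{L^\infty(Y)}\lesssim\la x_+\ra\|p\|_s\quad(x\in\R),\qquad \|L_+u_p(x)\|_{L^2(Y)}\lesssim\la x\ra\|p\|_1\quad(x\ge0).
\]
\end{lemma}

\begin{proof}
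On each mode, $u_p$ is given by
\[
 \psi=\hat h\,\psi_\cH+\int_{-\infty}^xG(x,x')D\hat F\,dx' .
\]
Indeed, both sides solve the same equation, and their difference decays exponentially as $x\to-\infty$. Since $q\gtrsim D^{1/2}\Lambda$, the Cauchy--Schwarz inequality gives
\[
 \int_{-\infty}^0\la x'\ra^2q^{-1/2}D|\hat F|\,dx'\lesssim\Lambda^{-1/2}\Bigl(\int_\R\la x'\ra^4D^{1/2}dx'\Bigr)^{1/2}\|\hat F\|_{L^2(dr)} .
\]
By \eqref{EqG} and Lemma~\ref{LemODE}(3), therefore,
\[
 N_\psi(x)\lesssim\la x_+\ra\Lambda^{1/2}\bigl(|\hat h|+\Lambda^{-1}\|\hat F\|_{L^2(dr)}\bigr).
\]
For $x\geq0$ we have $|\psi'|+|\kappa_1\psi|\lesssim\Lambda^{1/2}N_\psi$, which proves the second estimate.

For the first, let $j=1$ if $x\ge0$ and $j=2$ if $x\le0$. Then $\la\kappa_j\ra^{1/2}|\psi|\lesssim N_\psi$, so
\[
 \|\la K_j\ra^{1/2}u_p(x)\|_{H^{s-1/2}(Y)}\lesssim\la x_+\ra\|p\|_s .
\]
After a shear of $Y$ we may assume $K_j=R_j\pa_t$. The left side then controls the norm in $H^{1/2+\eps}(\R;H^{s-1/2-\eps}(\Sph))$. This space embeds into $L^\infty$ if $0<\eps<s-3/2$.
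\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropPulse}]
It remains to prove \eqref{EqPulse1}--\eqref{EqPulse3} with the norm $\|p\|_s$. Let $\|p\|_s=1$, and choose $\eps>0$ with $s-2\eps>3/2$. Take a Littlewood--Paley decomposition of $p$ along $Y$, and multiply each piece by a cutoff in $v$ equal to $1$ on $[-1,1]$. This gives $p=\sum_{j\ge0}p_j$, where $p_j$ is supported in $|v|\le2$ and $\|p_j\|_k\lesssim2^{j(k-s)}$ for each $k\ge1$.

We claim that
\begin{equation}\label{EqUniform}
 \sup|u_{p_j}|\lesssim2^{-j\eps}.
\end{equation}
For $x\le0$ this is Lemma~\ref{LemSharp}. For $x\geq0$, let $J=C_2(j+1)$, with $C_2$ so large that $2^{7j}e^{-\gamma J}\le2^{-j\eps}$. Let $\pi_L$ be the nearest point projection of $\R$ onto $[-L,L]$. Join a given point $(t_0,v)$ to $(\pi_Jt_0,\pi_Jv)$ by the path $L\mapsto(\pi_Lt_0,\pi_Lv)$, $L\ge J$. This path stays in $t_0\le v$, and each coordinate moves only while its absolute value is at least $J$. By \eqref{EqLoc2}, $u_{p_j}$ changes along the path by $O(2^{7j}e^{-\gamma J})=O(2^{-j\eps})$. At the endpoint $x\le J/R_1$, so Lemma~\ref{LemSharp} with exponent $s-2\eps$ bounds $u_{p_j}$ there by $C(j+1)2^{-2j\eps}$. This proves \eqref{EqUniform}, and hence the same bound for $u_{p_j,\infty}$ and $u_{p_j}|_{\CH}$.

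Consider one of \eqref{EqPulse1}--\eqref{EqPulse3}, and let $\eta\le2$ be the exponential factor on its right side, with $\gamma$ from Lemma~\ref{LemLocal}. In the case of \eqref{EqPulse3}, divide by $\la x\ra$. For the pulse $p_j$, the left side is $O(2^{7j}\eta)$ by \S\ref{SsLocalize}. It is also $O(2^{-j\eps})$, by \eqref{EqUniform} or by the second estimate of Lemma~\ref{LemSharp}. Since
\[
 \sum_{j\ge0}\min(2^{7j}\eta,\,2^{-j\eps})\lesssim\eta^{\eps/(7+\eps)},
\]
the estimate holds for $p$ with a smaller $\gamma$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{PropRough}}\label{AppRough}

Let $X=\{r\ge r_0\}\times\Sph$ and $\hat\Box(\sigma)=e^{i\sigma t_*}\Box_ge^{-i\sigma t_*}$. Sobolev spaces on $X$ consist of distributions extendible across $r=r_0$. The subscripts `c' and `loc' refer only to $r\to\infty$. For $\Im\sigma\gg0$, let $\cR(\sigma)$ be the inverse of $\hat\Box(\sigma)$ given by the forward problem. Besides Price's law, we use three known facts about subextremal Kerr spacetimes.

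\begin{enumerate}
\item[(a)] The flux through the event horizon is bounded by the initial energy: $\|h\|_{H^1(\{t_*\ge0\})}\lesssim\|\bu\|_1$. See \cite[Theorem~3.1]{DRSR}.
\item[(b)] For $k\ge1$ there is $\gamma_0>0$ such that $\cR(\sigma)\colon H^{k-1}_{\rm c}\to H^k_{\rm loc}$ continues meromorphically to $\{\Im\sigma>-\gamma_0\}\setminus i(-\infty,0]$. For $|\Im\sigma|<\gamma_0$ and large $|\Re\sigma|$, it has no poles and is polynomially bounded in $|\sigma|$. See \cite[Theorems~1.1 and 1.2]{St} and the semiclassical resolvent estimate in \cite[\S4]{St}. By mode stability \cite{W,SR}, there are no poles with $\Im\sigma\ge0$, $\sigma\neq0$.
\item[(c)] The operator $\hat\Box(0)$ has a right inverse $\cR_0$ which maps $H^{k-1}_{\rm c}\to H^k_{\rm loc}$ continuously for all $k\ge1$. See \cite[\S4]{H22} and also \cite[\S5]{St}.
\end{enumerate}

The operator $1-T^2-\cC$ maps solutions to solutions, is tangent to $\cH^+$, and is elliptic on it. So (a) also gives
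\begin{equation}\label{EqFlux}
 \|h\|_{H^k(Y_n)}\lesssim\|\bu\|_k,\qquad k=1,3,\quad n\geq0 .
\end{equation}

Multiply $u$ by a function of $t_*$ which is $0$ for $t_*\le0$ and $1$ for $t_*\ge1$. This does not change $h$ on $v\geq-1$. It makes $u$ the forward solution of $\Box_gu=f$, with $f$ smooth and compactly supported. The Fourier transform $\hat f(\sigma)$ is entire, and $\|\hat f(\sigma)\|_{L^2}\lesssim\|\bu\|_1$ for bounded $\sigma$. By Price's law $h$ is integrable, so $\hat h=(\cR\hat f)|_{r=r_2}$ for real $\sigma\ne0$. In this appendix, Fourier transforms are taken in $t_*$ along the flow of $T$.

\medskip
\emph{A parametrix at low frequencies.} Choose $\bar r$ so large that $f=0$ and $\hat\Box(\sigma)$ is elliptic in $r\ge\bar r-1$. Let $\chi_2(r)$ equal $1$ for $r\le\bar r$ and $0$ for $r\ge\bar r+1$. The operator $B(\sigma)=\hat\Box(\sigma)-\hat\Box(0)$ has order one, with coefficients of size $O(|\sigma|)$. By (c), $B\chi_2\cR_0$ has norm $O(|\sigma|)$ on functions in $H^{k-1}$ supported in $r\le\bar r+1$. So there is $\eps_0>0$ such that, for $|\sigma|<\eps_0$,
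\[
 w(\sigma)=\cR_0(1+B\chi_2\cR_0)^{-1}\hat f(\sigma)
\]
is holomorphic in $\sigma$, with $\|w\|_{H^k_{\rm loc}}\lesssim\|\hat f\|_{H^{k-1}}$ for $k=1,5$. It solves $(\hat\Box(0)+B\chi_2)w=\hat f$. Therefore
\[
 \hat\Box(\sigma)\chi_2w=\hat f-e,\qquad e=(1-\chi_2)\hat\Box(0)w-[\hat\Box(0),\chi_2]w .
\]
The error $e$ is supported in $\bar r\le r\le\bar r+1$. Near this set, $w$ solves a homogeneous elliptic equation. Hence $e(\sigma)$ is holomorphic with values in $C_c^\infty$, and \emph{all its seminorms are bounded by multiples of $\|\bu\|_1$}.

On compactly supported functions we have $\cR\hat\Box=1$ for $\Im\sigma\gg0$, and hence for all $\sigma$ by continuation. Thus
\begin{equation}\label{EqParam}
 \cR\hat f=\chi_2w+\cR e\qquad(|\sigma|<\eps_0,\ \sigma\notin i(-\infty,0]).
\end{equation}

\medskip
\emph{The smooth part.} Let $\chi_0\in C_c^\infty((-\eps_0/2,\eps_0/2))$ equal $1$ on $[-\eps_0/4,\eps_0/4]$, and let $f_P$ be the inverse Fourier transform of $\chi_0e$. It is smooth, Schwartz in $t_*$ and compactly supported in $r$, with all seminorms $O(\|\bu\|_1)$.

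Let $h_P$ be the sum over $j\in\mathbb Z$ of the traces of the forward solutions with sources $\zeta(t_*-j)f_P$. By Price's law, the $j$-th trace satisfies \eqref{EqTail} in the variable $v-j$, with a coefficient $c_j$ and constants of size $O(\la j\ra^{-N}\|\bu\|_1)$ for every $N$. The terms with $|j|>v/2$ contribute $O(v^{-N})$ for every $N$. For the others, use $(v-j)^{-3}=v^{-3}+O(|j|v^{-4})$ and the corresponding estimates for derivatives. It follows that $h_P$ satisfies part (1) of the proposition, with $c=\sum c_j$ and constants $O(\|\bu\|_1)$. Moreover, $\hat h_P=(\chi_0\cR e)|_{r=r_2}$ for real $\sigma\neq0$.

\medskip
\emph{The remainder.} Let $h_e=h-h_P$. By (b), there is $0<\gamma_1<\min(\gamma_0,\eps_0/2)$ such that $\cR$ has no poles with $|\Re\sigma|\ge\eps_0/8$ in the strip $-\gamma_1\le\Im\sigma\le0$. Let $\tilde\chi_0$ be an almost analytic extension of $\chi_0$ to this strip, equal to $1$ for $|\Re\sigma|\le\eps_0/4$ and supported in $|\Re\sigma|<\eps_0/2$. Put
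\[
 H(\sigma)=(\cR\hat f-\tilde\chi_0\cR e)|_{r=r_2}.
\]
On the real axis $H=\hat h_e$. By \eqref{EqParam}, $H=w|_{r=r_2}$ for $|\Re\sigma|\le\eps_0/4$, so $H$ is smooth in the whole closed strip.

By (b) with $k=4$, there is a fixed $N_1$ such that $\|H(\sigma)\|_{H^3(\Sph)}\lesssim\la\sigma\ra^{-5}\|\bu\|_{N_1}$. The function $\bar\pa H=-(\bar\pa\tilde\chi_0)(\cR e)|_{r=r_2}$ has compact support, and $\|\bar\pa H\|_{H^3(\Sph)}\le C_N|\Im\sigma|^N\|\bu\|_1$ for all $N$. Use Stokes' theorem to move the inverse Fourier transform to $\Im\sigma=-\gamma_1$. This gives
\begin{equation}\label{EqRem}
 \|h_e\|_{H^3(Y_n)}\le Ce^{-\gamma_1n}\|\bu\|_{N_1}+C_N\la n\ra^{-N}\|\bu\|_1 .
\end{equation}

Finally, let $\|\bu\|_s\le1$. A Littlewood--Paley decomposition followed by a cutoff gives $\bu=\sum_{j\geq0}\bu_j$, where the $\bu_j$ are supported in a fixed compact set and $\|\bu_j\|_k\lesssim2^{j(k-s)}$. The map $\bu\mapsto h_e$ is linear; let $h_{e,j}$ be the image of $\bu_j$. Interpolating in \eqref{EqFlux} and using the bounds for $h_P$, we get $\|h_{e,j}\|_{H^{s'}(Y_n)}\lesssim2^{j(s'-s)}$. Use this estimate when $2^{jN_1}>e^{\gamma_1n/2}$, and \eqref{EqRem} for the remaining $j$. Summing over $j$ gives $\|h_e\|_{H^{s'}(Y_n)}\le C_N\la n\ra^{-N}$. \qed

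\end{document}
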